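\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\trid}{\triangleright}
\newcommand{\toba}{\mathfrak B}
\newcommand{\ku}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\oc}{\mathcal O}
\newcommand{\oct}{\mathfrak O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sk}{\mathbb S_4}
\newcommand{\dn}{\mathbb D_n}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}

\begin{document}

\title[Two criteria for pointed Hopf algebras]
{An elementary proof of the dihedral and octahedral criteria for pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two criteria of Andruskiewitsch and
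Fantino for a Nichols algebra over a non-abelian group to be
infinite-dimensional. We exhibit an element of degree four and check
with the Leibniz rule that none of its powers vanishes. No
reflections, root systems or classification results are needed.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
Let $G$ be a finite group. Each irreducible Yetter-Drinfeld module
over $G$ has the form $M(\oc,\rho)$, for a conjugacy class $\oc$ and
an irreducible representation $\rho$ of a centralizer. To classify
the finite-dimensional pointed Hopf algebras with group $G$ by the
Lifting Method \cite{AS}, one has to answer this question:

\begin{quote}
\emph{For which pairs $(\oc,\rho)$ does the Nichols algebra
$\toba(\oc,\rho)$ of $M(\oc,\rho)$ have finite dimension?}
\end{quote}

\subsection{}
The main results of Andruskiewitsch and Fantino in \cite{AF} are two
criteria that force $\dim\toba(\oc,\rho)=\infty$. They apply, under
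some conditions on $\rho$, when $\oc$ contains the square
$\D_p^{(2)}$ of a dihedral rack \cite[Th.~2.8]{AF} or the square
$\oct^{(2)}$ of the octahedral rack \cite[Th.~4.11]{AF}. Each proof
has two steps. First, a computation with coset representatives,
which amounts to $144$ identities in the octahedral case, locates in
$M(\oc,\rho)$ a braided subspace with constant cocycle $-1$. Then the
Nichols algebra of this subspace is infinite-dimensional by
\cite[Ths.~4.5, 4.7, 4.8]{AHS}. The depth lies in the second step,
which rests on the theory of reflections of semisimple
Yetter-Drinfeld modules developed in \cite{AHS}.

\subsection{}
Today both results are usually obtained from the more general
criterion of type D \cite{AFGV}, which needs no conditions on $\rho$.
That criterion is a translation of \cite[Th.~8.6]{HS}, whose proof
uses the main theorem of \cite{AHS} together with Weyl groupoids. For
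primes $p\ge5$ one may appeal instead to \cite{HMV}, which relies on
reduction modulo $p$ and on classification results in positive
characteristic.

\subsection{}
Our aim is to prove the two criteria of \cite{AF}, in full, from the
definition of a Nichols algebra; see Theorems \ref{th:dihedral} and
\ref{th:octahedral}. This includes proving the two facts that
\cite{AF} takes from \cite{AHS}. We do not treat the general
criterion of type D.

The point is that a product $dd'$ of two skew-derivations obeys a
Leibniz rule on a suitable subalgebra of $\ker d$. Using this twice
in the Nichols algebra of $\D_p^{(2)}$, we find an element $z$ of
degree four and a product of four skew-derivations that acts on
$\ku[z]$ as a non-zero multiple of $d/dz$. So $z$ is not nilpotent.
The octahedral case reduces to $p=3$ by sending each vertex of the
octahedron to its axis. Finally, a count of the elements of an orbit
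replaces the computations with coset representatives.

\subsection{}
The idea of passing to a subalgebra generated by braided commutators
comes from Kharchenko's PBW theorem \cite{Kh} and its extension to
direct sums of Yetter-Drinfeld modules by Gra\~na and Heckenberger
\cite{GH}. Our Lemma \ref{le:leibniz} is an elementary counterpart of
the subquotients constructed in \cite{GH} and \cite[\S3.3]{AAH}.
Products of skew-derivations are applied to products of commutators,
for braidings of diagonal type, in \cite[\S4.1]{AAH}, and our element
$z$ is modelled on the first imaginary root vector of type
$A_1^{(1)}$. The use of rack epimorphisms is familiar from
\cite{AFGV}. Elements of low degree also serve as new generators, by
a different mechanism, in the recent work \cite{A+} on Fomin-Kirillov
algebras. No result of these papers is used below, except in the
supplementary Corollary \ref{co:gk}.

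\section{Notations and preliminaries}

We work over $\ku$. Algebras and subalgebras are unital.

\subsection{Racks and Nichols algebras}
The Nichols algebra of a braided vector space $(W,c)$ is
$\toba(W)=\bigoplus_{m\ge0}W^{\ot m}/\ker\Omega_m$, where $\Omega_m$
is the quantum symmetrizer. It is a graded braided Hopf algebra in
which the elements of $W$ are primitive \cite[Section~2]{AS}. If a
linear map $f:W\to W'$ intertwines the braidings, then $f^{\ot m}$
intertwines the symmetrizers. This gives the following standard fact.

\begin{lema}\label{le:functor}
Such a map $f$ extends to an algebra map $\toba(W)\to\toba(W')$,
which is injective if $f$ is injective, and surjective if $f$ is
surjective. \qed
\end{lema}

A \emph{rack} is a non-empty set $X$ with an operation $\trid$ for
which every map $\phi_x:y\mapsto x\trid y$ is an automorphism of
$(X,\trid)$. It is \emph{indecomposable} if the $\phi_x$ generate a
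transitive group. All our racks are finite. In a group we write
$g\trid h=ghg^{-1}$. The \emph{square} $X^{(2)}$ of $X$ is the rack
with $2|X|$ elements $x_i,y_i$, $i\in X$, where
\[
x_i\trid x_j=y_i\trid x_j=x_{i\trid j},\qquad
x_i\trid y_j=y_i\trid y_j=y_{i\trid j}.
\]

We write $(\ku X,-1)$ for the vector space with basis $X$ and
braiding $c(x\ot y)=-(x\trid y)\ot x$, and $\toba(X,-1)$ for its
Nichols algebra. By Lemma \ref{le:functor}, each $x\in X$ gives an
automorphism $\theta_x$ of $\toba(X,-1)$ with
$\theta_x(y)=-(x\trid y)$ for $y\in X$.

Given an endomorphism $\theta$ of an algebra $A$, a
\emph{$\theta$-derivation} of $A$ is a linear map $d:A\to A$ such
that
\begin{equation}\label{eq:leibniz}
d(uv)=u\,d(v)+d(u)\,\theta(v),\qquad u,v\in A.
\end{equation}
For $u\in\toba(X,-1)$, write the component of $\Delta(u)$ in
$\toba(X,-1)\ot\ku X$ as $\sum_{x\in X}\partial_x(u)\ot x$. Since
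$\Delta$ is multiplicative and $c(x\ot v)=\theta_x(v)\ot x$, the map
$\partial_x$ is a $\theta_x$-derivation. It satisfies
$\partial_x(y)=\delta_{x,y}$ for $y\in X$.

\subsection{Yetter-Drinfeld modules}\label{subsec:yd}
From now on, $G$ is a finite group and $\oc$ is a conjugacy class of
$G$. Let $s\in\oc$ and let $(\rho,V)$ be an irreducible
representation of the centralizer $G^s$. Then $M=M(\oc,\rho)$ is the
$G$-module $\ku G\ot_{\ku G^s}V$, graded by $M_{g\trid s}=g\ot V$.
Its braiding is $c(m\ot m')=hm'\ot m$ for $m\in M_h$. Note that
\begin{equation}\label{eq:induced}
h(g\ot v)=g\ot\rho(g^{-1}hg)v\qquad\text{if $h$ commutes with
}g\trid s.
\end{equation}

\begin{definition}
Let $X$ be a rack. A family
$(\sigma,\tau)=(\sigma_i)_{i\in X}\cup(\tau_i)_{i\in X}$ of $2|X|$
distinct elements of $G$ is \emph{of type $X^{(2)}$} if
\[
\sigma_i\trid\sigma_j=\tau_i\trid\sigma_j=\sigma_{i\trid j},\qquad
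\sigma_i\trid\tau_j=\tau_i\trid\tau_j=\tau_{i\trid j},\qquad i,j\in X.
\]
\end{definition}

For the dihedral and octahedral racks, this is the notion introduced
in \cite{AF}. Fix such a family, with $X$ indecomposable, and let $H$
be the subgroup it generates. Suppose that we have $o\in X$ and
non-zero vectors $\bar v\in M_{\sigma_o}$, $\bar w\in M_{\tau_o}$
such that
\begin{equation}\label{eq:signs}
\sigma_o\bar v=\tau_o\bar v=-\bar v,\qquad
\sigma_o\bar w=\tau_o\bar w=-\bar w.
\end{equation}
Let $N$ be the $H$-submodule generated by $\bar v$ and $\bar w$, and
put
\[
\gamma_i=-\sigma_i|_N,\qquad
\Gamma=\langle\gamma_i: i\in X\rangle\subseteq\mathbf{GL}(N).
\]
Then $\gamma_i\trid\gamma_j=\gamma_{i\trid j}$, so the $\gamma_i$ are
conjugate in $\Gamma$. Clearly,
\begin{equation}\label{eq:central}
\text{a central element of $H$ that fixes $\bar v$ and $\bar w$ acts
trivially on $N$.}
\end{equation}

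\begin{lema}\label{le:orbit}
If $[\Gamma:\langle\gamma_o\rangle]\le|X|$, then $M$ has a braided
subspace isomorphic to $(\ku X^{(2)},-1)$. Hence $\toba(X^{(2)},-1)$
embeds in $\toba(\oc,\rho)$.
\end{lema}

\begin{proof}
The element $\sigma_o^{-1}\tau_o$ commutes with all $\sigma_j$ and
$\tau_j$, and it fixes $\bar v$ and $\bar w$. By \eqref{eq:central},
$\sigma_o$ and $\tau_o$ agree on $N$. Conjugating, we see that
$\sigma_i$ and $\tau_i$ both act on $N$ as $-\gamma_i$, for every
$i$.

As $\gamma_o$ fixes $\bar v$, the orbit $\Gamma\bar v$ consists of at
most $|X|$ vectors, all non-zero. As $X$ is indecomposable, it meets
each of the $|X|$ independent subspaces $M_{\sigma_j}$. So it has
exactly one element $x_j$ in each $M_{\sigma_j}$, and this forces
$\gamma_ix_j=x_{i\trid j}$. In the same way $\Gamma\bar w$ consists
of vectors $y_j\in M_{\tau_j}$ with $\gamma_iy_j=y_{i\trid j}$. The
$x_j$ and $y_j$ have distinct degrees, and they form a basis of the
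required subspace. The last claim follows from Lemma
\ref{le:functor}.
\end{proof}

\section{The criterion from the dihedral group $\dn$, $n$ odd}

Throughout this section $n\ge3$ is odd, but need not be prime. The
\emph{dihedral rack} $\D_n$ is $\Z/n$ with $i\trid j=2i-j$. It is
indecomposable, since $(j/2)\trid 0=j$. Our first goal is a direct
proof of the following result of \cite[Ths.~4.5, 4.8]{AHS}.

\begin{theorem}\label{th:model}
$\dim\toba(\D_n^{(2)},-1)=\infty$.
\end{theorem}

The proof consists of two applications of one lemma.

\begin{lema}\label{le:leibniz}
Let $d$ be a $\theta$-derivation and $d'$ a $\theta'$-derivation of
an algebra $A$. Let $U\subseteq A$ be a subspace, stable under
$\theta$ and $\theta'$, such that $d(U)=0$ and $dd'(U)\subseteq\ku1$.
Then $dd'$ restricts to a $\theta\theta'$-derivation of the
subalgebra $K$ generated by $U$.
\end{lema}

\begin{proof}
The subalgebra $K$ is stable under $\theta$ and $\theta'$, and
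$d(K)=0$ by \eqref{eq:leibniz}. For $u,v\in K$ we thus have
$d(u)=d(\theta'(v))=0$, whence
\[
dd'(uv)=d\bigl(u\,d'(v)+d'(u)\,\theta'(v)\bigr)
=u\,dd'(v)+dd'(u)\,\theta\theta'(v).
\]
Since $dd'(U)\subseteq K$, this formula also gives
$dd'(K)\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:model}]
Write $\theta_k=\theta_{x_k}=\theta_{y_k}$, so that
$\theta_k(x_i)=-x_{2k-i}$ and $\theta_k(y_i)=-y_{2k-i}$. Let $\omega$
be a primitive $n$-th root of $1$ and let $q=\omega^2$. Then
$q\ne\pm1$. In $\toba(\D_n^{(2)},-1)$, put
\begin{gather*}
a=\sum_{i\in\Z/n}\omega^{i}(x_iy_{i+1}+y_{i-1}x_i),\qquad
b=\sum_{i\in\Z/n}\omega^{-i}(x_iy_{i-1}+y_{i+1}x_i),\\
z=ba-q\,ab.
\end{gather*}
We show that $z$ is not nilpotent. For all $k\in\Z/n$,
\begin{align*}
\theta_k(a)&=q^{k}b, & \partial_{x_k}(a)&=0, &
\partial_{y_k}(a)&=(\omega^{k-1}-\omega^{k+1})\,x_{k-1},\\
\theta_k(b)&=q^{-k}a, & \partial_{x_k}(b)&=0, &
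\partial_{y_k}(b)&=(\omega^{-k-1}-\omega^{-k+1})\,x_{k+1}.
\end{align*}
Indeed, the first column comes from the substitution $i\mapsto2k-i$.
By \eqref{eq:leibniz},
\[
\partial_{x_k}(a)=\omega^k\bigl(\theta_k(y_{k+1})+y_{k-1}\bigr),\qquad
\partial_{y_k}(a)=\omega^{k-1}x_{k-1}+\omega^{k+1}\theta_k(x_{k+1}),
\]
which gives the other entries for $a$; those for $b$ are obtained in
the same way.

Let $K$ be the subalgebra generated by $a$ and $b$. Then
$\theta_0\theta_1$ restricts to an automorphism $t$ of $K$ with
$t(a)=qa$ and $t(b)=q^{-1}b$, while $\theta_0\theta_{-1}$ restricts
to $t^{-1}$. By Lemma \ref{le:leibniz} with $U=\ku a+\ku b$, the maps
\[
D=(1-q)^{-1}\partial_{x_0}\partial_{y_1},\qquad
D'=(1-q)^{-1}\partial_{x_0}\partial_{y_{-1}}
\]
restrict to a $t$-derivation and a $t^{-1}$-derivation of $K$,
respectively. Since $2\neq0$ in $\Z/n$,
\begin{equation}\label{eq:dual}
D(a)=D'(b)=1,\qquad D(b)=D'(a)=0.
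\end{equation}
Therefore
\[
t(z)=z,\qquad D(z)=b-q\,t(b)=0,\qquad
D'(z)=t^{-1}(a)-qa=(q^{-1}-q)a,
\]
and $DD'(z)=q^{-1}-q$. Now apply Lemma \ref{le:leibniz} to $D$ and
$D'$, with $A=K$ and $U=\ku z$. As $tt^{-1}=\id$, it says that $DD'$
is an ordinary derivation of the subalgebra $\ku[z]$. Hence
\[
(DD')^m(z^m)=m!\,(q^{-1}-q)^m\neq0,\qquad m\ge1.
\]
So $z^m$ is a non-zero element of degree $4m$, for every $m$.
\end{proof}

The main theorem follows. For $n$ prime, it is \cite[Th.~2.8]{AF}.

\begin{theorem}\label{th:dihedral}
Let $(\mu,\nu)=(\mu_i)_{i\in\Z/n}\cup(\nu_i)_{i\in\Z/n}$ be a family
in $G$, and $(\rho,V)$ an irreducible representation of $G^{\mu_0}$.
Suppose that
\begin{itemize}
\item[(H1)] $(\mu,\nu)$ is of type $\D_n^{(2)}$;
\item[(H2)] $(\mu,\nu)\subseteq\oc$, and $g\in G$ satisfies
$g\trid\mu_0=\nu_0$;
\item[(H3)] $\rho(\mu_0)=-\id$;
\item[(H4)] $\rho(\nu_0)v=-v$ and $\rho(g^{-1}\mu_0g)w=-w$ for some
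non-zero $v,w\in V$.
\end{itemize}
Then $\dim\toba(\oc,\rho)=\infty$.
\end{theorem}

\begin{proof}
We use Subsection \ref{subsec:yd} with $(\sigma,\tau)=(\mu,\nu)$,
$o=0$, $\bar v=1\ot v$ and $\bar w=g\ot w$. Condition
\eqref{eq:signs} holds by \eqref{eq:induced}, (H3) and (H4).

Since $\phi_0^2=\id$, the element $\mu_0^2$ is central in $H$. By
\eqref{eq:central}, $\gamma_0^2=1$, and so $\gamma_i^2=1$ for all
$i$. The relation $\gamma_{i+1}=\gamma_i\gamma_{i-1}\gamma_i$ then
shows that $r=\gamma_i\gamma_{i+1}$ does not depend on $i$. Thus
$\gamma_i=\gamma_0r^i$, $r^n=1$ and $\gamma_0r\gamma_0=r^{-1}$. It
follows that $\Gamma=\langle r\rangle\langle\gamma_0\rangle$ and
$[\Gamma:\langle\gamma_0\rangle]\le n$. Lemma \ref{le:orbit} and
Theorem \ref{th:model} finish the proof.
\end{proof}

\section{The criterion from the symmetric group $\sk$}

The \emph{octahedral rack} $\oct=\{1,\dots,6\}$ is the set of
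vertices of an octahedron, $\phi_i$ being the positive quarter turn
about the vertex $i$. With the labels of \cite{AF},
\[
\phi_1=\phi_6^{-1}=(2\,5\,4\,3),\quad
\phi_2=\phi_4^{-1}=(1\,3\,6\,5),\quad
\phi_3=\phi_5^{-1}=(1\,4\,6\,2).
\]
This rack is indecomposable. The fact from \cite[Th.~4.7]{AHS} that
is used in \cite{AF} is now immediate.

\begin{theorem}\label{th:model2}
The algebra $\toba(\oct^{(2)},-1)$ maps onto $\toba(\D_3^{(2)},-1)$.
In particular, its dimension is infinite.
\end{theorem}

\begin{proof}
Label the axes $\{1,6\}$, $\{2,4\}$, $\{3,5\}$ by $\Z/3$. Each
$\phi_i$ preserves the axis of $i$ and exchanges the other two. So
sending a vertex to its axis gives epimorphisms of racks
$\oct\to\D_3$ and $\oct^{(2)}\to\D_3^{(2)}$. The linear extension of
the latter intertwines the braidings. Apply Lemma \ref{le:functor}
and Theorem \ref{th:model}.
\end{proof}

We turn to the second criterion, \cite[Th.~4.11]{AF}.

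\begin{theorem}\label{th:octahedral}
Let $(\sigma,\tau)=(\sigma_i)_{1\le i\le6}\cup(\tau_i)_{1\le i\le6}$
be a family in $G$, $(\rho,V)$ an irreducible representation of
$G^{\sigma_1}$, and $v,w\in V$ non-zero. Suppose that
\begin{itemize}
\item[(H1)] $(\sigma,\tau)$ is of type $\oct^{(2)}$;
\item[(H2)] $(\sigma,\tau)\subseteq\oc$, and $g\in G$ satisfies
$g\trid\sigma_1=\tau_1$;
\item[(H3)] $\rho(\sigma_1)=-\id$;
\item[(H4)] $\rho(\sigma_6)v=\rho(\tau_1)v=-v$;
\item[(H5)] $\rho(g^{-1}\sigma_1g)w=\rho(g^{-1}\sigma_6g)w=-w$.
\end{itemize}
Then $\dim\toba(\oc,\rho)=\infty$.
\end{theorem}

\begin{proof}
We use Subsection \ref{subsec:yd} with $o=1$, $\bar v=1\ot v$ and
$\bar w=g\ot w$. By \eqref{eq:induced} and (H3)--(H5), each of
$\sigma_1$, $\tau_1$, $\sigma_6$ acts by $-1$ on $\bar v$ and on
$\bar w$. In particular \eqref{eq:signs} holds. Since
$\phi_1^4=\phi_1\phi_6=\id$, the elements $\sigma_1^4$ and
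$\sigma_1\sigma_6$ are central in $H$. By \eqref{eq:central},
$\gamma_1^4=\gamma_1\gamma_6=1$.

Put $\alpha=\gamma_1$ and $\beta=\gamma_2$. They generate $\Gamma$,
because $\langle\phi_1,\phi_2\rangle$ is transitive on $\oct$. They
are conjugate, so $\beta^4=1$. From $2\trid(2\trid1)=6$ we get
$(\alpha\beta^2)^2=\gamma_1\gamma_6=1$. From $1\trid(2\trid1)=2$ we
get $\alpha\beta\alpha=\beta\alpha\beta$, whence
\[
(\alpha\beta)^3=(\beta\alpha\beta)^2
=\beta(\alpha\beta^2)^2\beta^{-1}=1.
\]
Thus the generators $\beta$ and $\kappa=\alpha\beta$ of $\Gamma$
satisfy $\beta^4=\kappa^3=(\kappa\beta)^2=1$. These relations form
the classical presentation of $\sk$, with $\beta$ corresponding to a
$4$-cycle. Hence
$[\Gamma:\langle\alpha\rangle]=[\Gamma:\langle\beta\rangle]\le6$, and
we conclude by Lemma \ref{le:orbit} and Theorem \ref{th:model2}.
\end{proof}

\subsection{An application to growth}
Both criteria are now proved. Their conclusion can be strengthened by
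quoting one further result: in characteristic zero, a Nichols algebra
of diagonal type which is of affine Cartan type has infinite
Gelfand-Kirillov dimension \cite[Prop.~3.1]{AAH}.

\begin{cor}\label{co:gk}
Under the hypotheses of Theorem \ref{th:dihedral} or of Theorem
\ref{th:octahedral}, the Gelfand-Kirillov dimension of
$\toba(\oc,\rho)$ is infinite.
\end{cor}

\begin{proof}
Keep the notation of the proof of Theorem \ref{th:model}, with $n=3$
in the octahedral case. Let $W$ have basis $e_1,e_2$ and braiding
$c(e_i\ot e_j)=q_{ij}e_j\ot e_i$, where $q_{11}=q_{22}=q$ and
$q_{12}=q_{21}=q^{-1}$. As $q$ has order $n\ge3$, this is of affine
Cartan type $A_1^{(1)}$.

Let $\partial_i$ be the skew-derivation of $T(W)$, relative to the
automorphism $e_j\mapsto q_{ij}e_j$, with
$\partial_i(e_j)=\delta_{i,j}$. By \eqref{eq:dual}, the surjection
$T(W)\to K$ with $e_1\mapsto a$, $e_2\mapsto b$ intertwines
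$\partial_1,\partial_2$ with $D,D'$. Its kernel is homogeneous. If
$u\in W^{\ot m}$ lies in this kernel, then all the scalars
$\partial_{i_1}\cdots\partial_{i_m}(u)$ vanish. These are the
coordinates of $\Omega_m(u)$, so $u$ is zero in $\toba(W)$. Thus $K$
maps onto $\toba(W)$. It follows that $\toba(W)$ is a quotient of a
subalgebra of $\toba(\oc,\rho)$, and the quoted result applies.
\end{proof}

\end{document}
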